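\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Ox}{\mathcal{O}_{\xi}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{$G$-Brownian Motion on Universal Covers: Diffusivity, Splitting and K\"ahler Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large scale behavior of $G$-Brownian motion on the universal cover of a closed Riemannian manifold, with no assumption on curvature. For every orthogonally invariant $G$ which is not a function of the trace, we prove that the process is diffusive if and only if the cover is the Riemannian product of a Euclidean space and a compact manifold. Otherwise its displacement exponent is at least $2/3$, however small the uncertainty. More generally, let $G$ have any invariant group and admit classical Brownian motion as a scenario. Diffusivity then forces the covariances to be scalar, or Hermitian for a K\"ahler structure, on each noncompact curved de Rham factor. For virtually nilpotent fundamental groups this condition is also sufficient, and the process is ballistic when it fails. In the diffusive case, for nondegenerate and holonomy invariant $G$, we prove a functional central limit theorem. Its limit is a $G$-Brownian motion on the asymptotic cone, with no area anomaly.
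\end{abstract}

\section{Introduction}

On the universal cover $\Mt$ of a closed Riemannian manifold $M$, classical Brownian motion tends to average out the local geometry. For example, if $\pi_1(M)$ is virtually nilpotent, then for every metric the displacement at time $t$ is of order $\sqrt t$ and a central limit theorem holds. We refer to Kotani and Sunada \cite{KS} for abelian covers, and to Alexopoulos \cite{Al} and Ishiwata, Kawabi and Namba \cite{IKN} for the discrete nilpotent theory. The underlying reason is that every cohomology class contains a harmonic form, whose integral along the Brownian path is a martingale (see also \cite{GI}).

When the covariance of the noise is only known to lie in a set $\Sigma$ of matrices, Brownian motion is replaced by Peng's $G$-Brownian motion, which is the limit in his central limit theorem under sublinear expectations \cite{Pe}, \cite{DNS}. Geng, Qian and Yang \cite{GQY} lifted this process to a geometric rough path and rolled it onto a closed Riemannian manifold. When the invariant group $I(G)$ is the orthogonal group, they showed that the resulting process is governed by $\partial_tu=G(\nabla^2u)$. They asked what can be done for other invariant groups, and how $G$-functions with different symmetries differ. Feng and Zhao \cite{FZ} recently proved exponential ergodicity on $M$ itself in the nondegenerate, orthogonally invariant case. On noncompact manifolds, scale invariant estimates for non-divergence equations are known under curvature assumptions such as nonnegative sectional curvature (Cabr\'e \cite{Ca}, Kim, Kim and Lee \cite{KKL}). It is natural to ask whether a cocompact symmetry can replace such assumptions, as it does in the linear theory.

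Our first goal is to show that it cannot, and that diffusivity under uncertainty is a rigid property of the metric. We allow any invariant group and assume only that $\Sigma$ contains the identity matrix. Let $D(t)$ be the $G$-expectation of the squared displacement in $\Mt$, maximized over starting positions. Call $\Sigma$ \emph{conformal} if, on each noncompact non-Euclidean de Rham factor of $\Mt$, its matrices are all scalar or all commute with a parallel complex structure. Theorem \ref{main} states that, for every closed $M$,
\[
\Sigma\text{ is not conformal}\quad\Longrightarrow\quad D(t)\geqslant c\,t^{4/3}(\log t)^{-2/3}\ \text{ for large }t.
\]
In particular, if $I(G)=O(d)$ and $G$ is not a function of the trace, then
\[
D(t)=O(t)\quad\Longleftrightarrow\quad\Mt\text{ is isometric to }\R^k\times(\text{a compact manifold}).
\]
The right-hand side is the conclusion of the Cheeger--Gromoll theorem \cite{CG} for closed manifolds of nonnegative Ricci curvature. Here it is characterized without any hypothesis on the curvature or the fundamental group. On a noncompact irreducible cover, uncertainty other than a change of clock is compatible with diffusivity only if the metric is K\"ahler.

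Our second goal is to show that the K\"ahler exception really occurs, and to complete the picture for virtually nilpotent fundamental groups. In this case $D(t)=O(t)$ if $\Sigma$ is conformal, and $D(t)\asymp t^2$ otherwise (Theorem \ref{dichotomy}). If $\Sigma$ is conformal, nondegenerate and invariant under holonomy, the rescaled process converges to the solution of a rough differential equation on a Carnot group, driven by the canonical lift of an effective $G$-Brownian motion (Theorem \ref{clt}). The area anomaly which is typical of non-reversible processes \cite{IKN} vanishes in every scenario.

The main difficulty in the first result is that $M$ may have no harmonic one-forms. We replace them by a stationary Gaussian field. Its construction from almost harmonic functions is modeled on the harmonic cocycles of Mok and Korevaar--Schoen, in the form used by Lee and Peres \cite{LP} to prove diffusive lower bounds (see also \cite{EO}). The new step is to use holonomy to produce a random covariance field which has an explicit invariant density and gives this Gaussian function a positive drift. The use of the invariant density follows the method of the environment seen from the particle \cite{KLO}; compare the superdiffusive bounds for Gaussian divergence free drifts in \cite{TV}.

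Section 2 fixes the framework. Section 3 contains the analysis on an irreducible factor, and Section 4 proves the superdiffusive bound and the splitting theorem. Section 5 establishes the dichotomy for nilpotent groups, and Section 6 the central limit theorem. Manifolds are smooth and connected, repeated Greek indices are summed, and $c,C$ denote positive constants which may change from line to line.

\section{Preliminaries on $G$-Brownian Motion and Holonomy}

\subsection{$G$-Brownian Motion on a Riemannian Manifold}

Let $S(d)$ be the space of symmetric matrices, with $\langle A,a\rangle=\operatorname{tr}(Aa)$. Let $\Sigma\subset S(d)$ be a compact convex set of nonnegative matrices, and put
\[
G(A)=\frac12\sup_{a\in\Sigma}\langle A,a\rangle,\qquad I(G)=\{h\in GL(d,\R):\ h\Sigma h^T=\Sigma\}.
\]
Let $\mathcal P$ be the set of laws under which the coordinate process $B$ is a continuous martingale from $0$ with $d\langle B\rangle_t=a_tdt$ and $a_t\in\Sigma$. We write $\E^G[F]=\sup_{P\in\mathcal P}E_P[F]$. This extends the $G$-expectation; see \cite{DHP} and \cite[Remark 3.6]{DNS}.

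\emph{We assume throughout that $I\in\Sigma$.} By a linear change of time, any positive multiple of $I$ would do. If $\Sigma\neq\{0\}$ and $I(G)\cap O(d)$ acts irreducibly on $\R^d$, averaging shows that $\Sigma$ contains such a multiple.

Let $M$ be a closed Riemannian $d$-manifold with universal cover $\Mt$ and fundamental group $\Gamma$. Let $H_\alpha$ be the fundamental horizontal fields on the orthonormal frame bundle $\pi:\mathcal O(\Mt)\to\Mt$. Following \cite{GQY}, the $G$-Brownian motion with initial frame $\eta$ is $X_t=\pi(U_t)$, where
\[
dU_t=H_\alpha(U_t)\circ dB_t^\alpha,\qquad U_0=\eta.
\]
This equation is solved pathwise, and under each $P\in\mathcal P$ it is the usual Stratonovich equation. For general $G$ the law of $X$ depends on the frame. We therefore fix a frame $\xi$, and let $\Ox$ be the holonomy bundle, which consists of the frames obtained from $\xi$ by parallel transport in $\Mt$. The process $U$ never leaves $\Ox$.

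\begin{defn}
Let
\[
D(t)=\sup_{\eta\in\Ox}\E^G\big[\dist(X_0,X_t)^2\big].
\]
The $G$-Brownian motion is \emph{diffusive} if $D(t)=O(t)$ as $t\to\infty$.
\end{defn}

For a tensor field $T$, let $T(\eta)$ denote its components in the frame $\eta$. Put $L_a=a^{\alpha\beta}H_\alpha H_\beta$. For a function $f$ on the base and a constant tensor $q$,
\begin{equation}\label{frames}
L_af(\eta)=\langle\nabla^2f(\eta),a\rangle,\qquad L_I\langle T(\eta),q\rangle=-\langle\nabla^*\nabla T(\eta),q\rangle.
\end{equation}
For a one-form $\omega$, It\^o's formula reads
\begin{equation}\label{ito}
\int_0^t\omega\circ dX=\int_0^t\omega_\alpha(U_s)\,dB_s^\alpha+\frac12\int_0^t\langle\nabla\omega(U_s),a_s\rangle\,ds.
\end{equation}
Applying this to the differential of a smoothed distance function with bounded gradient and Hessian gives
\begin{equation}\label{apriori}
D(t)\leqslant C(1+t)^2.
\end{equation}

A \emph{feedback} is a smooth map $a:\Ox\to\Sigma$ with positive definite values. Coupling the equation for $U$ with $dB=a(U)^{1/2}dW$, where $W$ is a Wiener process, defines a law in $\mathcal P$. Under this law $U$ is the diffusion with generator $\frac12L_{a(\eta)}$.

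\subsection{The de Rham Factors and Conformality}

We refer to \cite[Chapter 10]{Be} for holonomy theory. By de Rham's theorem,
\[
\Mt=\R^k\times N_1\times\cdots\times N_r,
\]
where each $N_i$ is simply connected, irreducible and of dimension at least two. We call the $N_i$ the \emph{curved factors}. The bundle $\Ox$ is the product of the holonomy bundles of the factors. Replacing $M$ by a finite cover changes neither $\Mt$ nor $D$, so we may assume that $\Gamma$ preserves each factor. Then $\Gamma$ is a cocompact lattice in the product of their isometry groups. Hence each $\operatorname{Isom}(N_i)$ is unimodular and acts cocompactly on $N_i$.

The frame $\xi$ identifies the tangent space of a factor $N$ with a subspace $V_N\subset\R^d$. Let $a_N$ be the restriction of the quadratic form $a$ to $V_N$. The $N$-component of $X$ is the development of the projection of $B$ onto $V_N$.

\begin{defn}
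The set $\Sigma$ is \emph{conformal on} a curved factor $N$ if one of the following holds:

(1) $a_N$ is a multiple of the identity for every $a\in\Sigma$;

(2) $N$ has a parallel orthogonal complex structure $J$ such that $a_N$ commutes with $J(\xi)$ for every $a\in\Sigma$.

\noindent It is \emph{conformal} if it is conformal on every noncompact curved factor.
\end{defn}

In case (2), $N$ is K\"ahler and the $N$-component of $X$ is a conformal martingale in every scenario.

\section{Analysis on an Irreducible Factor}

In this section we solve the adjoint equation which will later provide invariant densities. Fix a noncompact curved factor $N$ of dimension $n$, and identify $V_N$ with $\R^n$. Let $K$ be its holonomy group and $Q$ its holonomy bundle. Let $\mu$ be the measure on $Q$ given by volume on $N$ and normalized Haar measure on the fibers. The horizontal fields of $Q$ preserve $\mu$. In formulas on $Q$ we write $a$ for $a_N$. We denote $L^2$-norms by $\|\cdot\|$ and Sobolev norms of order $l$ by $\|\cdot\|_{(l)}$. By cocompactness, local elliptic and Sobolev estimates hold uniformly on $N$.

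Curvature enters through the following observation.

\begin{lem}\label{gap}
In a tensor bundle over $N$, let $\mathcal E$ be the orthogonal complement of the subbundle spanned by the parallel tensors. Then $\|s\|\leqslant C\|\nabla s\|$ for sections $s$ of $\mathcal E$ with $\|s\|_{(1)}<\infty$. Consequently $(\nabla^*\nabla)^{-1}$ is bounded on every Sobolev space of sections of $\mathcal E$. This applies in particular to $\mathcal E=T^*N$.
\end{lem}

\begin{proof}
Exhaust $N$ by bounded smooth connected domains containing a point $o$. The values at $o$ of the parallel sections of $\mathcal E$ over these domains form a decreasing sequence of subspaces with zero intersection. Thus a sufficiently large domain $\Omega$ carries no nonzero parallel section, and Rellich's theorem gives $\int_\Omega|s|^2\leqslant C\int_\Omega|\nabla s|^2$. If $\Omega$ is large enough, $N$ is covered with bounded multiplicity by isometric images of $\Omega$. Summing over them proves the inequality. The second claim follows by elliptic regularity. Finally, $N$ has no nonzero parallel one-form because it is irreducible.
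\end{proof}

Let $\lambda_0(N)$ be the bottom of the spectrum of $-\Delta$ on $L^2(N)$.

\begin{lem}\label{berger}
(1) If $\lambda_0(N)>0$, then $D(t)\geqslant ct^2$ for large $t$.

(2) If $\lambda_0(N)=0$, there are functions $f_j$, belonging to all Sobolev spaces, such that
\begin{equation}\label{fj}
\|df_j\|=1,\qquad\|\Delta f_j\|\to0,\qquad\sup_j\|df_j\|_{(l)}<\infty\ \text{ for every }l.
\end{equation}
Moreover, $K=SO(n)$ or $K=U(n/2)$.
\end{lem}

\begin{proof}
(1) Use the scenario $a\equiv I$. For $t\geqslant1$ the heat kernel of $N$ has $L^2$-norm at most $Ce^{-\lambda_0t/2}$, and balls of radius $r$ have volume at most $Ce^{Cr}$. By the Cauchy--Schwarz inequality, the probability of a displacement less than $ct$ tends to zero for small $c$.

(2) Take a nonzero $f_j$ in the spectral subspace of $-\Delta$ for $[0,1/j]$. Since $N$ has infinite volume, $df_j\neq0$. After normalization, (\ref{fj}) follows from the spectral theorem and elliptic regularity.

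Lemma \ref{gap} gives $\|\nabla^2f_j\|\geqslant c$. Therefore no inequality
\begin{equation}\label{cz}
\|\nabla^2f\|\leqslant C\|\Delta f\|,\qquad f\in C_c^\infty(N),
\end{equation}
can hold. Now $N$ is not symmetric, since symmetric spaces of noncompact type have $\lambda_0>0$. By Berger's classification, either $K$ is as claimed, or $N$ is Ricci flat, or $K=Sp(n/4)Sp(1)$ with $n\geqslant8$. In the Ricci flat case, Bochner's formula gives (\ref{cz}).

In the last case we use the parallel four-form $\Psi$, as in \cite{Co}. The Hodge Laplacian of $f\Psi$ is $-(\Delta f)\Psi$, so $\|dd^*(f\Psi)\|\leqslant C\|\Delta f\|$. On the other hand,
\[
dd^*(f\Psi)=-\nabla^2f(e_\alpha,e_\beta)\,e^\alpha\wedge\iota_{e_\beta}\Psi
\]
is, up to sign, the infinitesimal action of the matrix $\nabla^2f$ on $\Psi$. The stabilizer of $\Psi$ in $\mathfrak{gl}(n,\R)$ is $\mathfrak{sp}(n/4)\oplus\mathfrak{sp}(1)$ (see \cite[Chapter 9]{Sa}), which contains no nonzero symmetric matrix. Hence $|\nabla^2f|\leqslant C|dd^*(f\Psi)|$, and again (\ref{cz}) holds. Both cases are thus excluded.
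\end{proof}

For the rest of this section assume that $\lambda_0(N)=0$. Let $\Pi$ be the orthogonal projection of $S(n)$ onto the scalar matrices if $K=SO(n)$, and onto the matrices commuting with $J$ if $K=U(n/2)$. In the second case $J$ is unique up to sign. Let $E=\ker\Pi$. Then
\begin{equation}\label{conf}
\Sigma\text{ is conformal on }N\iff a_N\perp E\ \text{ for all }a\in\Sigma.
\end{equation}
In both cases $E$ is an irreducible real $K$-module which does not occur in $E^\perp\subset S(n)$. Schur's lemma, applied to a symmetric equivariant operator, gives for every $b\in S(n)$
\begin{equation}\label{schur}
\int_K\langle S,hbh^T\rangle\,hbh^T\,dh=\kappa S\quad(S\in E),\qquad\kappa=\frac{|b-\Pi b|^2}{\dim E}.
\end{equation}

We use the same letters for the corresponding parallel subbundle and projection. For a function $v$, the tensor $A=\Pi\nabla^2v$ satisfies
\begin{equation}\label{kahler}
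n|A|^2=(\Delta v)^2,\qquad\text{respectively}\qquad2|A|^2=(\Delta v)^2+\dv(2A\nabla v-\Delta v\,\nabla v).
\end{equation}
The second formula follows from $\dv A=\frac12d\Delta v$, which is the K\"ahler identity for the closed $(1,1)$-form $dd^cv$. In particular, $\|\Pi\nabla^2v\|\leqslant\|\Delta v\|$ for $v\in C_c^\infty(N)$.

The point of the next result is that its bounds involve $df$ and not $f$. This is exactly where the failure of conformality is used.

\begin{prop}\label{adjoint}
Suppose that $b\in S(n)$ is not orthogonal to $E$. For the functions $f_j$ in (\ref{fj}), there are functions $m_j,\varphi_j$ on $Q$, bounded in every Sobolev norm uniformly in $j$, such that
\begin{equation}\label{adj}
L_Im_j+L_b\varphi_j=-\Delta f_j.
\end{equation}
\end{prop}

\begin{proof}
We drop the index $j$, and call a tensor field \emph{controlled} if each of its Sobolev norms is bounded uniformly in $j$. By Lemma \ref{gap}, the symmetric part $T$ of $\nabla(\nabla^*\nabla)^{-1}df$ is controlled. It satisfies
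\[
\int_N\langle T,\nabla^2v\rangle=\int_N\langle df,dv\rangle,\qquad v\in C_c^\infty(N).
\]
By (\ref{kahler}), $|\int\langle\Pi T,\nabla^2v\rangle|\leqslant\|T\|\,\|\Delta v\|$. The Riesz theorem gives a function $m_0$ with $\|m_0\|\leqslant\|T\|$ and $\Delta m_0=\dv\dv\Pi T$. It is controlled by elliptic regularity. Thus $S=T-\Pi T$ is a controlled section of $E$, and
\begin{equation}\label{base}
\Delta m_0+\dv\dv S=-\Delta f.
\end{equation}

We now transfer this identity to $Q$, using only the two matrices $I$ and $b$. The constant $\kappa$ in (\ref{schur}) is positive. Put $\varphi(\eta)=\kappa^{-1}\langle S(\eta),b\rangle$. Write $b\otimes b=q+q'$, where $q$ is the $K$-average of $b\otimes b$, so that $q'$ is orthogonal to all $K$-invariant tensors. Since $\nabla^2S(\eta)\in\R^n\otimes\R^n\otimes E$, formula (\ref{schur}) gives $\langle\nabla^2S(\eta),q\rangle=\kappa\dv\dv S$. Hence
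\[
L_b\varphi=\kappa^{-1}\langle\nabla^2S(\eta),b\otimes b\rangle=\dv\dv S+\kappa^{-1}\langle\nabla^2S(\eta),q'\rangle.
\]
Project $\nabla^2S$ onto the bundle $\mathcal E$ of Lemma \ref{gap} and apply $(\nabla^*\nabla)^{-1}$. We obtain a controlled tensor field $R$, and by (\ref{frames}),
\[
L_I\langle R(\eta),q'\rangle=-\langle\nabla^2S(\eta),q'\rangle.
\]
With $m=m_0+\kappa^{-1}\langle R(\eta),q'\rangle$, equation (\ref{adj}) follows from (\ref{base}).
\end{proof}

\section{Superdiffusivity and the Splitting Theorem}

In this section we prove the lower bound for arbitrary fundamental groups. The plan is as follows. We superpose random translates of $(f_j,m_j,\varphi_j)$ and let $j\to\infty$, obtaining Gaussian fields $(u,m,\varphi)$. A feedback which perturbs the weights of $I$ and $b$ by $\varepsilon m$ and $\varepsilon\varphi$ makes $u(X_t)$ grow like $\varepsilon t$. But $u$ grows at most like $r^{3/2}$ on balls of radius $r$, so the displacement must be at least of order $(\varepsilon t)^{2/3}$.

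Until Theorem \ref{main}, assume that $\lambda_0(N)=0$ and that $\Sigma$ is not conformal on $N$. By (\ref{conf}) we may fix $b\in\Sigma$ with $b_N\not\perp E$.

Let $\Lambda$ be the group of isometries of $N$ which preserve the orientation, respectively $J$. It has index at most two in $\operatorname{Isom}(N)$, so it is unimodular. It acts properly and cocompactly on $Q$, preserving $\mu$ and the fields $H_\alpha$. Fix a $\Lambda$-invariant Riemannian metric on $Q$ and a point $o\in N$. For a function $F$ on $Q$ put $F^\sharp(\eta)=\int_\Lambda F(g^{-1}\eta)\,dg$. Choose $\chi\in C_c^\infty(Q)$ with $\chi\geqslant0$ and $\chi^\sharp=1$, and scale the Haar measure so that $\int\chi\,d\mu=1$. For a $\Lambda$-invariant function $w$ define $\Av w=\int\chi w\,d\mu$.

Fubini's theorem and unimodularity give $\int Fw\,d\mu=\Av(F^\sharp w)$. Taking first $w=1$ and then $F=H_\alpha\chi$, we obtain
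\begin{equation}\label{av}
\Av(F^\sharp)=\int_QF\,d\mu,\qquad\Av(H_\alpha w)=0.
\end{equation}
A random field on $Q$ is called \emph{stationary} if its law is $\Lambda$-invariant. We write $\mathbb P$ and $\E$ for probability and expectation with respect to the field.

\begin{lem}\label{field}
There are smooth, centered, jointly Gaussian fields $u$ on $N$ and $m,\varphi$ on $Q$ such that $Y=(H_1u,\dots,H_nu,m,\varphi)$ is stationary and
\begin{equation}\label{exact}
L_Im+L_b\varphi=0,\qquad\Av\E\big[m\,L_Iu+\varphi\,L_bu\big]=1.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal W$ be white noise on $\Lambda$. For $F$ in all Sobolev spaces of $Q$, put
\[
F^{\mathcal W}(\eta)=\int_\Lambda F(g^{-1}\eta)\,\mathcal W(dg).
\]
These fields are jointly stationary, and the map $F\mapsto F^{\mathcal W}$ commutes with invariant differential operators. Since $\E[F_1^{\mathcal W}F_2^{\mathcal W}]=(F_1F_2)^\sharp$, we have
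\begin{equation}\label{isom}
\Av\E[F_1^{\mathcal W}F_2^{\mathcal W}]=\int_QF_1F_2\,d\mu.
\end{equation}
Likewise, the expected square of the Sobolev norm of order $l$ of $F^{\mathcal W}$ on a fixed ball is at most $C\|F\|_{(l)}^2$.

By (\ref{fj}) and Proposition \ref{adjoint}, the Gaussian fields $(f_j^{\mathcal W}-f_j^{\mathcal W}(o),\,m_j^{\mathcal W},\,\varphi_j^{\mathcal W})$ are therefore tight in $C^\infty$. Let $(u,m,\varphi)$ be a limit in law along a subsequence. Second moments converge as well. By (\ref{isom}) and (\ref{adj}),
\[
\Av\E|L_Im+L_b\varphi|^2=\lim\|\Delta f_j\|^2=0.
\]
Together with stationarity this proves the first identity. The left side of the second one equals
\[
\lim\int_Q(m_jL_If_j+\varphi_jL_bf_j)\,d\mu=\lim\int_Qf_j(L_Im_j+L_b\varphi_j)\,d\mu=\lim\|df_j\|^2=1.\qedhere
\]
\end{proof}

Let $|Y|_6(\eta)$ be the sum of the norms of the derivatives of $Y$ of order at most six at $\eta$. Fernique's theorem, stationarity and cocompactness give
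\begin{equation}\label{tail}
\mathbb P\Big(\sup_{B(\eta,3)}|Y|_6>s\Big)\leqslant Ce^{-cs^2}
\end{equation}
uniformly in $\eta$. A ball of radius $r$ is covered by $Ce^{Cr}$ unit balls. By a union bound,
\begin{equation}\label{Xi}
\Xi=\sup_{\eta\in Q}\frac{|Y|_6(\eta)}{\sqrt{1+\dist(o,\pi\eta)}}
\end{equation}
has finite moments of all orders.

Since the fields are unbounded, we truncate them. Let $0<\varepsilon<1$. Let $\mathcal G$ be the set of $\eta'\in Q$ such that $\varepsilon|Y|_6\leqslant1/2$ on $B(\eta',1)$. Fix a smooth $\Lambda$-invariant probability kernel $k(\eta,\eta')\mu(d\eta')$ supported in $\{\dist(\eta,\eta')<1\}$, and put
\[
\zeta(\eta)=\int_{\mathcal G}k(\eta,\eta')\,\mu(d\eta'),\qquad\hat m=\varepsilon\zeta m,\qquad\hat\varphi=\varepsilon\zeta\varphi.
\]
Then $0\leqslant\zeta\leqslant1$, the derivatives of $\zeta$ have deterministic bounds, and $\varepsilon|Y|_6\leqslant1/2$ on the support of $\zeta$. By (\ref{tail}), there is $c_1>0$ such that for every $\eta$,
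\begin{equation}\label{delta}
\mathbb P\big(\zeta\not\equiv1\text{ on }B(\eta,1)\big)\leqslant C\delta,\qquad\delta:=e^{-c_1/\varepsilon^2}.
\end{equation}
Define
\[
\rho=2+\hat m+\hat\varphi,\qquad a=\frac{(1+\hat m)I+(1+\hat\varphi)b}{\rho}.
\]
We have $1\leqslant\rho\leqslant3$. Also $\E\rho=2$, by the symmetry $Y\mapsto-Y$. The matrix $a$ is a convex combination of $I$ and $b$ with weights at least $1/6$. Composed with the projection $\Ox\to Q$, it is thus a feedback for every realization of $Y$.

In the rest of the argument, $U$ and $X$ denote the $N$-components of the process under this feedback. Let $\mathcal L=\frac12L_a$ be the generator of $U$ and $\mathsf P_s$ its semigroup. Let $\mathbf E$ be the expectation obtained by sampling $(Y,U_0)$ from the probability measure $\frac12\rho(\eta)\chi(\eta)\,\mu(d\eta)\,\mathbb P(dY)$ and then running the diffusion. All constants below are independent of $\varepsilon$.

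\begin{lem}\label{stationary}
Let $F$ be a random function on $Q$ which depends $\Lambda$-equivariantly on $Y$ and has a deterministic $C^4$-bound. Then
\[
|\mathbf EF(U_s)-\mathbf EF(U_0)|\leqslant Cs\delta\|F\|_\infty.
\]
\end{lem}

\begin{proof}
The coefficients of the diffusion have deterministic $C^6$-bounds. By differentiability of solutions in the initial point, $v=\mathsf P_sF$ has a deterministic $C^2$-bound on bounded time intervals, and $\partial_sv=\mathcal Lv$. It also depends equivariantly on $Y$. Since $\mathbf EF(U_s)=\frac12\Av\E[\rho v]$, two integrations by parts using (\ref{av}) give
\[
\frac d{ds}\mathbf EF(U_s)=\frac14\Av\E\big[(1+\hat m)L_Iv+(1+\hat\varphi)L_bv\big]=\frac14\Av\E\big[v\,(L_I\hat m+L_b\hat\varphi)\big].
\]
The function $L_I\hat m+L_b\hat\varphi$ is bounded by $C$. By (\ref{exact}), it vanishes near any point around which $\zeta\equiv1$. The claim follows from (\ref{delta}) and $|v|\leqslant\|F\|_\infty$.
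\end{proof}

\begin{lem}\label{drift}
For all $s\geqslant0$,
\[
\mathbf E\,\mathcal Lu(U_s)\geqslant\frac\varepsilon4-C(1+s)\delta^{1/2}.
\]
\end{lem}

\begin{proof}
The fields $L_Iu$ and $L_bu$ are centered. Hence, by (\ref{exact}), (\ref{delta}) and the Cauchy--Schwarz inequality,
\[
\mathbf E\,\mathcal Lu(U_0)=\frac\varepsilon4\Av\E\big[\zeta\,(mL_Iu+\varphi L_bu)\big]\geqslant\frac\varepsilon4-C\delta^{1/2}.
\]
Split $\mathcal Lu=\zeta\mathcal Lu+(1-\zeta)\mathcal Lu$. The first term has $C^4$-norm at most $C/\varepsilon$. By Lemma \ref{stationary}, its expectation changes between times $0$ and $s$ by at most $Cs\delta/\varepsilon\leqslant Cs\delta^{1/2}$.

The same lemma and (\ref{delta}) give $\mathbf E(1-\zeta)(U_s)\leqslant C(1+s)\delta$. The bound (\ref{apriori}) holds for each realization of $Y$, and $X_0$ lies in a fixed compact set. Therefore
\[
\mathbf E|\mathcal Lu(U_s)|^2\leqslant C\,\mathbf E\big[\Xi^2(1+\dist(o,X_s))\big]\leqslant C(1+s).
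\]
It follows that $\mathbf E|(1-\zeta)\mathcal Lu|(U_s)\leqslant C(1+s)\delta^{1/2}$. Using this at times $0$ and $s$ completes the proof.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $M$ be any closed Riemannian manifold, and let $I\in\Sigma$. If $\Sigma$ is not conformal, then there is $c>0$ such that, for all sufficiently large $t$,
\[
D(t)\geqslant c\,t^{4/3}(\log t)^{-2/3}.
\]
\end{thm}

\begin{proof}
Let $N$ be a noncompact curved factor on which $\Sigma$ is not conformal. If $\lambda_0(N)>0$, apply Lemma \ref{berger}. Otherwise the construction above is available. Given a large $t$, choose $\varepsilon^2=c_1/(4\log t)$, so that $\delta=t^{-4}$. By (\ref{Xi}) and (\ref{apriori}), the stochastic integral in It\^o's formula for $u(X_t)$ is a square integrable martingale. Lemma \ref{drift} therefore gives
\[
\mathbf E[u(X_t)-u(X_0)]=\int_0^t\mathbf E\,\mathcal Lu(U_s)\,ds\geqslant\frac{\varepsilon t}5.
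\]
On the other hand, integrating (\ref{Xi}) along a minimizing geodesic yields
\[
|u(X_t)-u(X_0)|\leqslant C\,\Xi\,\big(1+\dist(X_0,X_t)\big)^{3/2}.
\]
Conditionally on $(Y,U_0)$, the process is the $N$-component of $G$-Brownian motion under a law in $\mathcal P$. Thus $\mathbf E\dist(X_0,X_t)^2\leqslant D(t)$, and H\"older's inequality gives
\[
\frac{\varepsilon t}5\leqslant C(\mathbf E\,\Xi^4)^{1/4}(1+D(t))^{3/4}\leqslant C(1+D(t))^{3/4}.
\]
This is the required bound.
\end{proof}

\begin{cor}[Splitting theorem]\label{split}
Suppose that $I(G)=O(d)$ and that $G$ is not a function of the trace. More generally, suppose that $I\in\Sigma$ and that the linear span of $\Sigma$ contains $v_1v_1^T,\dots,v_dv_d^T$ for some basis $v_1,\dots,v_d$ of $\R^d$. Then the following are equivalent for a closed Riemannian manifold $M$:

(1) the $G$-Brownian motion on $\Mt$ is diffusive;

(2) $\liminf_{t\to\infty}t^{-\beta}D(t)<\infty$ for some $\beta<4/3$;

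(3) $\Mt$ is isometric to the product of a Euclidean space and a compact manifold.

\noindent If $M$ is aspherical, these conditions hold exactly when $M$ is flat.
\end{cor}

\begin{proof}
Under the first hypothesis, $\Sigma$ contains a positive multiple of $I$ and the $O(d)$-orbit of a non-scalar matrix. It therefore spans $S(d)$, and after a change of time the second hypothesis holds.

Let $N$ be a curved factor. Some $(v_iv_i^T)_N$ has rank one, so it is not scalar and commutes with no complex structure. Hence $\Sigma$ is not conformal on $N$. By Theorem \ref{main}, (2) forces every curved factor to be compact, which is (3). If (3) holds, the Euclidean component of $X$ is a martingale with bounded covariance, and (1) follows. Clearly (1) implies (2). Finally, a contractible $\Mt$ has no compact factor of positive dimension.
\end{proof}

The next consequence of Theorem \ref{main} is immediate.

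\begin{cor}[K\"ahler rigidity]\label{rigid}
Suppose that $\Mt$ is noncompact and irreducible, and that $\Sigma$ contains $I$ and a non-scalar matrix. If the $G$-Brownian motion is diffusive, then $\Mt$ is K\"ahler and every matrix in $\Sigma$ commutes with its complex structure.
\end{cor}

\begin{example}
Corollary \ref{split} applies to $\Sigma=\{a:(1-\epsilon)I\leqslant a\leqslant(1+\epsilon)I\}$ for every $0<\epsilon\leqslant1$. It also applies to the set of diagonal matrices with entries in $[0,1]$, which is the example with a finite invariant group singled out in \cite{GQY}.
\end{example}

\section{The Dichotomy for Nilpotent Fundamental Groups}

In this section and the next, $\Gamma$ is virtually nilpotent. After passing to a finite cover we assume that it is nilpotent and torsion free. Each noncompact curved factor has polynomial volume growth, hence $\lambda_0=0$, and Section 3 applies to it. We will see that harmonic one-forms can now take the place of the Gaussian field.

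Call a one-form $\omega$ on $M$ \emph{driftless} if $\langle\nabla\omega(\eta),a\rangle=0$ for all $\eta\in\Ox$ and $a\in\Sigma$. By (\ref{ito}), $\int\omega\circ dX$ is then a martingale under every $P\in\mathcal P$.

We use the standard fact that the Hodge Laplacian commutes with parallel projections on forms. In particular, the components of a harmonic one-form $\omega$ along the factors are harmonic, and so closed. On $\Mt$, each is the differential of a harmonic function on the corresponding factor. This function has bounded gradient, so it is affine on $\R^k$. It is constant on a compact factor. On a noncompact curved factor $N$ we denote it by $u_N$.

\begin{lem}\label{harm}
The Hessian of $u_N$ takes values in $E$. If $\Sigma$ is conformal, every harmonic one-form is driftless.
\end{lem}

\begin{proof}
For $v=u_N$, all terms in (\ref{kahler}) descend to $M$, including the vector field under the divergence. Integration over $M$ gives $\Pi\nabla^2u_N=0$. The second claim follows from (\ref{conf}).
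\end{proof}

\begin{prop}\label{ballistic}
Suppose that $\Sigma$ is not conformal on a noncompact curved factor $N$, and that $du_N\neq0$ for some harmonic one-form. Then there are a feedback and $c>0$ such that, for every initial frame in $\Ox$,
\begin{equation}\label{speed}
\liminf_{t\to\infty}t^{-1}\dist(X_0,X_t)\geqslant c\quad\text{almost surely.}
\end{equation}
\end{prop}

\begin{proof}
Write $u=u_N$, and choose $b\in\Sigma$ with $b_N\not\perp E$. The function $g=L_bu$ descends to $\mathcal O(M)$. Since $N$ has no nonzero parallel one-form, $\nabla^2u\not\equiv0$. By Lemma \ref{harm} and (\ref{schur}), $g$ does not vanish identically on $\Ox$.

Put $C_0=\max|g|$ and $w=(C_0+g)g$. Then $w(\eta)=\langle R(\eta),q\rangle$, where $q=(b,b\otimes b)$ and $R=(C_0\nabla^2u,\nabla^2u\otimes\nabla^2u)$ is a tensor field on $M$. As $M$ is closed, $R=R_0+\nabla^*\nabla R_1$ with $R_0$ parallel. By (\ref{frames}), the function $\psi=\langle R_1(\eta),q\rangle$ satisfies
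\[
L_I\psi=c_0-w\quad\text{on }\Ox,\qquad c_0=\langle R_0(\xi),q\rangle.
\]
The closure of the image of $\Ox$ in $\mathcal O(M)$ is a principal bundle with compact structure group. Its natural probability measure is preserved by the $H_\alpha$, so $g$ and $L_I\psi$ have mean zero. Hence $c_0$ is the mean of $g^2$, and $c_0>0$.

For small $\varepsilon>0$, $a=I+\varepsilon(C_0+g)(b-I)$ is a feedback. Since $L_Iu=0$,
\[
L_a(u+\varepsilon\psi)=\varepsilon w+\varepsilon(c_0-w)+O(\varepsilon^2)\geqslant\varepsilon c_0/2.
\]
It\^o's formula and the strong law for martingales give $\liminf u(X_t)/t\geqslant\varepsilon c_0/4$. As $u$ is Lipschitz, (\ref{speed}) follows.
\end{proof}

To control the distance by one-forms, we use the simply connected nilpotent Lie group $\mathbb L$ in which $\Gamma$ is a lattice. Let $\mathfrak l=\mathfrak l^{(1)}\supset\mathfrak l^{(2)}\supset\cdots$ be the lower central series of its Lie algebra. Choose subspaces with $\mathfrak l^{(j)}=\mathfrak l_j\oplus\mathfrak l^{(j+1)}$, and write $y=\sum y^j$ with $y^j\in\mathfrak l_j$.

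Since $\mathbb L$ is contractible, there is a smooth $\Gamma$-equivariant map $\Phi:\Mt\to\mathbb L$. It is a quasi-isometry for any left invariant Riemannian metric. The $\mathfrak l$-valued form $\theta=\Phi^{-1}d\Phi$ descends to $M$, and the Maurer--Cartan equation gives
\begin{equation}\label{mc}
d\theta^1=0,\qquad d\theta^2=-\tfrac12[\theta^1\wedge\theta^1]\mod\mathfrak l^{(3)}.
\end{equation}
Replacing $\Phi$ by $\Phi\exp\psi$, with $\psi:M\to\mathfrak l_j$, adds $d\psi$ to $\theta^j$ and leaves the lower components unchanged. Doing this for $j=1$ and then for $j=2$, we may assume that $\theta^1$ is harmonic and $\theta^2$ is coclosed.

For a continuous semimartingale $X$ in $\Mt$, put
\[
Z_t=\int_0^t\theta\circ dX,\qquad y_t=\log\big(\Phi(X_0)^{-1}\Phi(X_t)\big).
\]
Then
\begin{equation}\label{dev}
dy_t=\mathcal V(y_t)\circ dZ_t,\qquad\mathcal V(y)=\frac{\operatorname{ad}y}{1-e^{-\operatorname{ad}y}},
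\end{equation}
where $\mathcal V$ is a polynomial.

\begin{lem}\label{moments}
Suppose that the drift and the covariance of $Z$ have bounded densities in time, and that $Z^1$ is a martingale. Then $E\dist(X_0,X_t)^2\leqslant Ct$ for $t\geqslant1$, where $C$ depends on the process only through these bounds.
\end{lem}

\begin{proof}
Give $y^j$ the weight $j$. The block of $\mathcal V(y)$ which maps $\mathfrak l_i$ to $\mathfrak l_j$ has weighted degree at most $j-i$. Write (\ref{dev}) in It\^o form. Since $Z^1$ has no drift, $y^j$ is a sum of martingale integrals of polynomials of weighted degree at most $j-1$, and of time integrals of polynomials of weighted degree at most $j-2$ with bounded coefficients. Induction on $j$ and the Burkholder inequality give $E\sup_{s\leqslant t}|y_s^j|^p\leqslant C_pt^{jp/2}$ for all $p>0$ and $t\geqslant1$. Finally, by \cite{Gu},
\[
\dist(e,\exp y)\leqslant C\Big(1+\sum_j|y^j|^{1/j}\Big).\qedhere
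\]
\end{proof}

\begin{thm}\label{dichotomy}
Let $M$ be closed with virtually nilpotent fundamental group, and let $I\in\Sigma$.

(1) If $\Sigma$ is conformal, the $G$-Brownian motion on $\Mt$ is diffusive.

(2) Otherwise it is ballistic: for each initial frame in $\Ox$ there is $P\in\mathcal P$ under which (\ref{speed}) holds, and $D(t)\asymp t^2$ as $t\to\infty$.
\end{thm}

\begin{proof}
Part (1) follows from Lemmas \ref{harm} and \ref{moments}.

For (2), let $N$ be a noncompact curved factor on which $\Sigma$ is not conformal. Suppose that $\theta^1$ vanished on all vectors tangent to $N$. Lemma \ref{moments}, applied to a deterministic unit speed geodesic ray in a copy of $N$, would give $t^2\leqslant Ct$. This is absurd, so some scalar component of $\theta^1$ has $du_N\neq0$. Proposition \ref{ballistic} now gives (\ref{speed}). Fatou's lemma and (\ref{apriori}) give $D(t)\asymp t^2$.
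\end{proof}

\begin{example}\label{torus}
Take a K\"ahler metric with holonomy $U(m)$ on a complex torus of dimension $m\geqslant2$, and let $0<\epsilon<1$. If $\Sigma$ consists of all matrices between $(1-\epsilon)I$ and $(1+\epsilon)I$, the process on the cover is ballistic. If $\Sigma$ consists of those which commute with $J$, it is diffusive. For this second set, it becomes ballistic as soon as the metric is perturbed to have holonomy $SO(2m)$.
\end{example}

\section{The Central Limit Theorem and $G$-Brownian Motion on the Asymptotic Cone}

In this section we identify the scaling limit in the diffusive case, so we assume that $\Sigma$ is conformal. Under diffusive scaling a drift in the second layer $Z^2$ would survive as an area anomaly, and it could depend on the scenario. We first show that there is no such drift.

\begin{lem}\label{area}
The form $\theta^2$ is driftless.
\end{lem}

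\begin{proof}
Let $\omega$ be a scalar component of $\theta^2$, and let $\sigma=d\omega$. By (\ref{mc}), $\sigma$ is a sum of wedge products of harmonic one-forms. Since $\omega$ is coclosed, it differs by a harmonic form from $d^*\mathsf G\sigma$, where $\mathsf G$ is the Green operator of the Hodge Laplacian on $M$. By Lemma \ref{harm}, it suffices to show that $d^*\mathsf G\sigma$ is driftless.

As $\sigma$ is exact, any parallel projection of $\sigma$ has zero harmonic part. It therefore vanishes if it is closed and coclosed. Split $\sigma$ according to the factors to which its two arguments are tangent. Each piece is a sum of wedge products of harmonic one-forms, so it is closed. The pieces involving two different factors, and the purely Euclidean piece, are also coclosed, so they vanish. Thus $\sigma=\sum_N\sigma_N$, the sum being over noncompact curved factors.

The form $\gamma=\mathsf G\sigma_N$ is closed and is annihilated by vectors tangent to the other factors. Hence it is pulled back from $N$, and so is the coclosed form $d^*\gamma$. If all $a_N$ are scalar, $d^*\gamma$ is therefore driftless.

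In the K\"ahler case, the functions $u_N$ are pluriharmonic by Lemma \ref{harm}. The $(2,0)$-part of $\sigma_N$ is then a sum of closed holomorphic forms $\partial u_N\wedge\partial u_N'$, and these are coclosed. Consequently the $J$-anti-invariant part of $\sigma_N$ vanishes, and $\gamma$ is a closed $(1,1)$-form. By the K\"ahler identities, $d^*\gamma=dh\circ J$ for a function $h$ on $N$. If $a_N$ commutes with $J$, then $Ja_N$ is skew-symmetric, so
\[
\langle\nabla(dh\circ J),a_N\rangle=\pm\operatorname{tr}(\nabla^2h\,Ja_N)=0.\qedhere
\]
\end{proof}

From now on assume also that the matrices in $\Sigma$ are positive definite, and that the holonomy group of $M$, read in the frame $\xi$, is contained in $I(G)$. Parallel transport then defines a set $\Sigma_x$ of covariances at each $x\in M$, and $G$ is defined on symmetric two-tensors on $M$.

A smooth section $a(x)\in\Sigma_x$ defines a feedback. Let $\nu_a$ be the invariant probability density on $M$ of $\frac12\langle a,\nabla^2\rangle$, and put
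\[
\bar a=\int_M\theta^1a\,(\theta^1)^T\,\nu_a.
\]
Here we identify $\mathfrak l_1$ with a Euclidean space. The matrix $\bar a$ is positive definite, because the periods of $\theta^1$ span $\mathfrak l_1$. The set $\Sigma_0$ of all these matrices is convex. Indeed, the equation $\dv\dv(\nu_aa)=0$ is linear in $\nu_aa$, so the pairs $(\nu_a,\nu_aa)$ form a convex set. Let $\bar\Sigma$ be the closure of $\Sigma_0$. Let $\bar G$ and $\bar{\mathcal P}$ be the corresponding $G$-function and family of laws.

\begin{lem}\label{cell}
For each symmetric form $A$ on $\mathfrak l_1$ there is $v\in C^2(M)$ with
\[
G\big(\nabla^2v+A(\theta^1,\theta^1)\big)=\bar G(A).
\]
\end{lem}

\begin{proof}
We argue as in periodic homogenization \cite{Ev}. For $\lambda>0$, consider
\[
\lambda v_\lambda=G\big(\nabla^2v_\lambda+A(\theta^1,\theta^1)\big).
\]
In local coordinates this is a uniformly elliptic Bellman equation with smooth coefficients, and it has a $C^{2,\alpha}$ solution by the Evans--Krylov theory \cite[Chapter 17]{GT}. The maximum principle gives $|\lambda v_\lambda|\leqslant C$. The Krylov--Safonov Harnack inequality, applied along a finite chain of balls, bounds $v_\lambda-\min v_\lambda$ uniformly in $\lambda$. The Evans--Krylov estimate then bounds this function in $C^{2,\alpha}$. Letting $\lambda\to0$ along a subsequence, we obtain $v$ and a constant $c_A$ with $G(\nabla^2v+A(\theta^1,\theta^1))=c_A$.

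For any smooth section $a$, integration against $\nu_a$ gives $\frac12\langle A,\bar a\rangle\leqslant c_A$. A partition of unity provides smooth sections which attain the supremum in $G$ up to an arbitrarily small uniform error. Hence $c_A=\bar G(A)$.
\end{proof}

Let $\delta_\tau$ multiply $\mathfrak l_j$ by $\tau^{-j/2}$. For $t\in[0,1]$ put $y_t^{(\tau)}=\delta_\tau y_{\tau t}$ and $Z_t^{(\tau)}=\delta_\tau Z_{\tau t}$. As $\tau\to\infty$, the brackets $\delta_\tau[\delta_\tau^{-1}\cdot,\delta_\tau^{-1}\cdot]$ converge to the graded bracket on $\mathfrak l$. The corresponding Carnot group is the asymptotic cone of $\Mt$ \cite{Pa}. Let $\mathcal V^\infty$ be the polynomial in (\ref{dev}) for the graded bracket.

\begin{thm}\label{clt}
Let $M$ be closed with virtually nilpotent fundamental group. Suppose that $\Sigma$ contains $I$, is conformal and consists of positive definite matrices, and that the holonomy group of $M$ is contained in $I(G)$. Let $\bar B$ be the $\bar G$-Brownian motion in $\mathfrak l_1$, and let $\bar y$ solve
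\[
d\bar y_t=\mathcal V^\infty(\bar y_t)\circ d\bar B_t,\qquad\bar y_0=0,
\]
driven by the canonical rough path lift of $\bar B$. Then, for every initial frame in $\Ox$ and every bounded continuous $F$ on $C([0,1];\mathfrak l)$,
\[
\lim_{\tau\to\infty}\E^G\big[F(y^{(\tau)})\big]=\E^{\bar G}\big[F(\bar y)\big].
\]
\end{thm}

\begin{proof}
Let $z^\tau$ be the $\mathfrak l_1$-component of $Z^{(\tau)}$. Under each $P\in\mathcal P$ it is a martingale with uniformly bounded covariance, so its laws form a tight family. We use the following case of the Kurtz--Protter theorem \cite{KP}. Suppose that continuous integrands and integrators converge jointly in law, and that the brackets and the total variations of the drifts of the integrators are uniformly bounded. Then the stochastic integrals, and hence the brackets, converge jointly with them.

\emph{Step 1: every limit law of $z^\tau$ belongs to $\bar{\mathcal P}$.} Apply It\^o's formula to $v(X)$, with $v$ as in Lemma \ref{cell}, and divide by $\tau$. For $s<t$ we get
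\[
\tfrac12\big\langle A,\langle z^\tau\rangle_t-\langle z^\tau\rangle_s\big\rangle\leqslant\bar G(A)(t-s)+e_\tau,
\]
where $e_\tau=O(\tau^{-1/2})$ in $L^2$, uniformly in $P$. Any limit law is thus a martingale law satisfying this inequality without the error, for all $A$, $s$ and $t$. Its covariance therefore takes values in $\bar\Sigma$.

\emph{Step 2: every law in $\bar{\mathcal P}$ is the limit of the laws of $z^\tau$ under suitable $P_\tau\in\mathcal P$.} The set of such limits is closed, and it is convex because $\mathcal P$ is convex. By \cite[Proposition 3.5]{DNS}, $\bar{\mathcal P}$ is the closed convex hull of the laws of $\int f\,dW$, where $f$ is a continuous adapted functional of a Wiener process $W$ and $f^2\in\bar\Sigma$. By approximation in $L^2$, it suffices to treat integrands of the form
\[
f_t=f_i(\Delta_1W,\dots,\Delta_iW),\qquad t\in[i/l,(i+1)/l).
\]
Here $\Delta_iW=W_{i/l}-W_{(i-1)/l}$. Each $f_i$ is continuous almost everywhere and takes finitely many values, all of which are positive square roots of elements of $\Sigma_0$.

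Under the feedback given by a fixed smooth section $a$, solving the Poisson equation on $M$ shows that $\langle z^\tau\rangle_t\to\bar at$ in $L^2$, uniformly in the initial frame. Hence $z^\tau$ converges in law to $\bar a^{1/2}W$, with the same uniformity. We now choose the feedback successively on the $l$ intervals. On the interval with index $i$, use a section $a$ such that
\[
\bar a^{1/2}=f_i(w_1,\dots,w_i),\qquad\text{and put}\qquad w_{i+1}=\bar a^{-1/2}\Delta_{i+1}z^\tau.
\]
This defines $P_\tau\in\mathcal P$. By induction on $i$ and the continuous mapping theorem, $z^\tau$ converges in law to $\int f\,dW$.

\emph{Step 3: the higher layers.} The brackets of all layers $j\geqslant2$ of $Z^{(\tau)}$ are $O(\tau^{-1})$. The second layer has no drift by Lemma \ref{area}. For $j\geqslant3$, the drift has total variation $O(\tau^{1-j/2})$. All these layers therefore tend to zero, uniformly in $P$.

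The process $y^{(\tau)}$ solves the triangular system (\ref{dev}) driven by $Z^{(\tau)}$, with polynomial coefficients converging to $\mathcal V^\infty$. Apply the Kurtz--Protter theorem layer by layer. Whenever the law of $z^\tau$ converges to some $\bar P\in\bar{\mathcal P}$, the law of $y^{(\tau)}$ converges to that of $\bar y$ under $\bar P$.

Tightness and Steps 1 and 3, applied to almost maximizing laws, give
\[
\limsup_{\tau\to\infty}\E^G[F(y^{(\tau)})]\leqslant\E^{\bar G}[F(\bar y)].
\]
Steps 2 and 3 give the reverse inequality for the lower limit.
\end{proof}

The diffusive set $\Sigma$ in Example \ref{torus} satisfies the assumptions of Theorem \ref{clt}. Its invariant group contains $U(m)$ but not $O(2m)$. By Corollary \ref{split}, leaving the orthogonally invariant class is unavoidable if one wants diffusive behavior on such a manifold with uncertainty beyond a change of clock.

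\begin{rem}
Some questions remain. The exponent $4/3$ in Theorem \ref{main} comes from the growth of Gaussian fields on spaces of exponential volume growth. It can be replaced by $2$ when $\Gamma$ is virtually nilpotent or when some factor has $\lambda_0>0$, but we do not know whether this is possible for every group. We have not determined whether conformality is sufficient for diffusivity when $\Gamma$ is not virtually nilpotent and classical Brownian motion is diffusive. Finally, it would be interesting to remove the holonomy invariance from Theorem \ref{clt}, where it is used to make the cell problem elliptic.
\end{rem}

\end{document}
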